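\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\Ga{\mathbb{G}_a}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\oo{\mathfrak{o}}
\newcommand\p{\mathfrak{p}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Nc{\mathcal{N}}
\newcommand\Tc{\mathcal{T}}
\newcommand\w{\omega}
\newcommand\ep{\varepsilon}
\newcommand\bs{\backslash}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Whit}{Whit}
\DeclareMathOperator{\Kir}{Kir}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
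\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Categorical Kirillov models for GL($n$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Cc$ be a category with a strong action of the loop group of $\GL_n$, $n\ge 2$.
Over a $p$-adic field, Gelfand and Kazhdan proved that all irreducible cuspidal representations have the same restriction to the mirabolic subgroup, and Popkovich conjectured the analogue for irreducible cuspidal $\Cc$.
We show that the conjecture fails for every such $\Cc$, and we prove the statement that replaces it: a cuspidal $\Cc$ has a semiorthogonal filtration, indexed by $\Z$, whose pieces are the components of the conjectured model.
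The gluing of the pieces never splits, and it depends on $\Cc$.
In fact, an equivalence of compactly generated categories that is equivariant for the Borel subgroup commutes with every element of the loop group.
\end{abstract}

\maketitle

\tableofcontents

\section{Main results}\label{sec:main}
Let $n\ge 2$, $K=\C(\!(t)\!)$ and $\oo=\C[\![t]\!]$.
Let $G$ be the loop group $\GL_n(K)$, viewed as a group ind-scheme over $\C$, and $P\subset G$ the mirabolic subgroup of matrices with last row $(0,\ldots,0,1)$.
Let $B$ and $U$ be the upper triangular and upper unitriangular subgroups of $G$.
For $1\le i<n$, let $U_i\subset U$ be the unipotent radical of the parabolic subgroup of type $(i,n-i)$.
For $p\in P$, put
\begin{align*}
\psi(p)=\res\,(p_{1,2}+\cdots+p_{n-1,n}),\qquad \deg p=\ord\det p,
\end{align*}
where $\res$ is the coefficient of $t^{-1}$.

A \emph{$G$-category} is a presentable DG category with a strong action of $G$, that is, a module over the convolution category $D(G)$ of $D$-modules.
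These form the automorphic side of the local geometric Langlands program \cite{FG}.
We define $P$-categories in the same way.
A $P$-category $\Cc$ is \emph{cuspidal} if $\Cc^{U_i}=0$ for all $i$.
Its Whittaker category is $\Whit(\Cc)=\Cc^{U,\psi}$.
Let $\Kir(\Cc)$ be the category of $\Whit(\Cc)$-valued $D$-modules on $P$ that are $(U,\psi)$-equivariant on the left, with $P$ acting by right translation.
Taking the Whittaker coefficients of all translates of an object gives the $P$-equivariant \emph{Kirillov functor}
\begin{align*}
\Phi:\Cc\longrightarrow\Kir(\Cc).
\end{align*}

For an irreducible cuspidal representation over a $p$-adic field, the corresponding map is an isomorphism onto the Whittaker functions on $P$ with compact support modulo $U$.
This is the theorem of Gelfand and Kazhdan \cite{GK}.
Popkovich calls a cuspidal $G$-category \emph{irreducible} if $\Whit(\Cc)\simeq\Vect$.
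Taking up a problem posed by Braverman, he conjectures that $\Phi$ is then an equivalence \cite[Conjecture 3]{Po}.

We settle this problem for all $n$.
The connected components of $P$ are the sets $P^k=\{p\mid \deg p=k\}$, so $\Kir(\Cc)=\bigoplus_{k\in\Z}\Kir_k(\Cc)$ and $\Phi=(\Phi_k)_k$.
Put
\begin{align*}
\Cc_{\ge k}=\{c\mid \Phi_l c=0 \text{ for } l<k\},\qquad \Cc_{\le k}=\{c\mid \Phi_l c=0 \text{ for } l>k\}.
\end{align*}
The part of the theorem of Gelfand and Kazhdan that survives is the following.

\begin{thm}\label{thm:GK}
Let $\Cc$ be a cuspidal $P$-category, and $k\in\Z$.
\begin{enumerate}[i)]
\item $\Phi$ is conservative, and has a $P$-equivariant right inverse.
\item Each $c\in\Cc$ lies in an exact triangle $c'\to c\to c''$ with $c'\in\Cc_{\ge k}$ and $c''\in\Cc_{\le k-1}$.
\item If $c\in\Cc_{\ge k}$ and $c'\in\Cc_{\le k}$, then $\Hom(c,c')\to\Hom(\Phi c,\Phi c')$ is an isomorphism.
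\end{enumerate}
In particular, $\Hom(\Cc_{\ge k},\Cc_{\le k-1})=0$, and $\Phi_k:\Cc_{\ge k}\cap\Cc_{\le k}\to\Kir_k(\Cc)$ is an equivalence.
\end{thm}

\noindent
So the conjecture amounts to the vanishing of the morphisms in the opposite direction.
Once the whole of $G$ acts, they do not vanish.

\begin{thm}\label{thm:never}
Let $\Cc$ be a $G$-category with $\Whit(\Cc)\neq0$.
Then $\Phi$ is not fully faithful, and there is no $P$-equivariant equivalence $\Cc\simeq\Kir(\Cc)$.
If $\Cc$ is cuspidal, then $\Hom(\Cc_{\le k-1},\Cc_{\ge k})\neq0$ for every $k$.
\end{thm}

\noindent
In \cite{Po}, the conjecture is also asserted for one example with $n=2$.
Theorem \ref{thm:never} is incompatible with that assertion, and Remark \ref{rem:curve} exhibits a nonzero morphism in that example which $\Phi$ kills.

One might hope to repair the conjecture by gluing the $\Kir_k(\Cc)$ in a universal way.
For $n=2$, the candidate is $D(K\smallsetminus 0)$ in place of $D(K^\times)$, a possibility raised in \cite{Po}.
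The next two theorems rule out every such repair, because the gluing remembers the action of $G$.
For $i\neq j$ and $y\in K$, we call $x(s)=1+syE_{ji}$, $s\in\A^1$, a \emph{root line}.

\begin{thm}\label{thm:Borel}
Let $\Cc$ and $\Cc'$ be $G$-categories, with $\Cc$ compactly generated.
\begin{enumerate}[i)]
\item Let $F:\Cc\to\Cc'$ be a $B$-equivariant functor that preserves compact objects.
Then $F\circ x(s)\simeq x(s)\circ F$ as families over $\A^1$, for every root line $x$.
In particular, $F\circ g\simeq g\circ F$ for every $g\in\GL_n(K)$.
\item A $B$-stable subcategory generated by compact objects of $\Cc$ is stable under every $g\in\GL_n(K)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:family}
There are irreducible cuspidal $G$-categories $\Cc_a$, $a\in\C^\times$, on which $G$ acts through $\PGL_n(K)$, and which are pairwise inequivalent as $P$-categories.
\end{thm}

\noindent
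In Theorem \ref{thm:Borel}, we make no claim about higher coherence among the isomorphisms for different $g$.
The analogue of that theorem for complex representations of $p$-adic groups is false, by \cite{GK}.
It is closer to the results of Pa\v{s}k\=unas \cite{Pa} on mod $p$ representations of $\GL_2$.

The main earlier result on $P$-categories is that of Beraldo \cite{Be}, who computed $\Whit(\Cc)$ by means of a compact open subgroup of $P$ (Theorem \ref{thm:Be} below).
Our proof of conservativity follows the induction of Bernstein and Zelevinsky \cite{BZ}, with the exchange and limit arguments of \cite{Be} and \cite{Ra}.
For $n=2$, its consequence that a nonzero cuspidal category has $\Whit(\Cc)\ne0$ is noted in \cite{Po}.
The subgroups $A_r$ below are the mirabolic parts of those of Rodier \cite{Ro}.
The categories $\Cc_a$ are the analogues of the simple supercuspidal representations of Gross and Reeder \cite{GR}, and for $n=2$, $a=1$ we recover the example of \cite{Po}.

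Section \ref{sec:pre} collects the facts on strong actions that we use.
In sec. \ref{sec:Kir}, we construct $\Phi$ and prove i) of Theorem \ref{thm:GK}.
The rest of that theorem, and Theorem \ref{thm:never}, are proved in sec. \ref{sec:deg}.
Sections \ref{sec:Borel} and \ref{sec:simple} contain the proofs of Theorems \ref{thm:Borel} and \ref{thm:family}.

{\bf Notation:}
Functors commute with colimits, and $\Hom$ denotes the complex of morphisms.
For a scheme $S$ of finite type, $\w_S$ is the unit of $(D(S),\otimes)$, and fibres are $!$-fibres.
A \emph{point} of an ind-scheme is a point with values in an algebraically closed extension of $\C$; when we use one, we tacitly extend scalars in all groups and categories.
The $E_{ij}$ are the matrix units, and $\mathbf e_1,\ldots,\mathbf e_n$ the standard row vectors.
We write
\begin{align*}
G(m) &= 1+t^m M_n(\oo), \qquad P(m)=P\cap G(m),\\
G' &= \GL_{n-1}(K)\subset P, \qquad V=U_{n-1}\simeq K^{n-1},\\
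d &= \diag(t^{n-1},\ldots,t,1).
\end{align*}
Thus $P=V\rtimes G'$.

\section{Preparation}\label{sec:pre}
We refer to \cite{Be} for $D$-modules on loop groups, strong actions, and the Fourier transform.
A \emph{pair} $(A,\alpha)$ consists of a pro-unipotent subgroup scheme $A$ and a homomorphism $\alpha:A\to\Ga$.
Two pairs \emph{agree} if their homomorphisms coincide on the intersection of their groups.
An element $p$ \emph{intertwines} a pair if the pair agrees with its conjugate by $p$.
Let $\Cc$ be a $P$-category.
We use the following standard facts, which hold also for $G$.

\begin{enumerate}[(a)]
\item
The category $\Cc^{A,\alpha}$ is a full subcategory of $\Cc$.
The right adjoint of the inclusion is convolution with an idempotent $e_{A,\alpha}\in D(P)$.
We write $e_A$ when $\alpha$ is understood.
For an increasing union of pairs, the invariant category is the intersection of the invariant categories.
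Every object satisfies $c=\colim_m e_{P(m)}c$.

\item
A map $g:S\to P$ from a scheme of finite type defines a $D(S)$-linear autoequivalence of $D(S)\otimes\Cc$.
It commutes with pullback in $S$ and with $P$-equivariant functors.
We write $g\cdot c$ for the image of $\w_S\boxtimes c$.

\item
An object of $D(S)\otimes\Cc$ is zero if its fibres at all points are zero.
Indeed, by stratifying we may take $S$ smooth and affine.
We may then forget to $\mathcal O_S$-modules, and $\mathcal O_S$ lies in the localizing subcategory generated by the residue fields \cite{Ne}.

\item
By the Fourier transform, an action of a vector group $E$ is the same as an action of $(D(E^*),\otimes)$.
The component of $c$ at a point $\xi$ of $E^*$ is $e_{E,\xi}c$.
By (c), the restriction of $c$ to a locally closed subset of $E^*$ is zero if its components at all points of that subset are zero.

\item
If $A$ is open in $P$, then $e_AD(P)$ and $D(P)e_A$ are the categories of $\alpha$-twisted $D$-modules on the ind-schemes $A\bs P$ and $P/A$, which are of ind-finite type.
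Suppose that such a module is equivariant for another pair.
Then its fibre at a point is zero unless the two homomorphisms coincide on the stabilizer of the point.
\end{enumerate}

\begin{lem}\label{lem:exch}
Let $(A,\alpha)$ and $(A',\alpha')$ be open pairs in $P$ that agree.
Assume that no point of $A'\smallsetminus A$ intertwines $(A,\alpha)$, and that no point of $A\smallsetminus A'$ intertwines $(A',\alpha')$.
Then $e_Ae_{A'}e_A\simeq e_A$ up to a shift, and $e_A:\Cc^{A',\alpha'}\to\Cc^{A,\alpha}$ is an equivalence.
\end{lem}
\begin{proof}
Put $I=A\cap A'$.
Up to a shift, $e_Ae_{A'}e_A$ is the $*$-direct image of a twisted local system of rank one under the multiplication map
\begin{align*}
A\times^{I}(A'/I)\longrightarrow P/A.
\end{align*}
By base change, its fibre at $pA$ is zero unless $p\in AA'A$.
By (e), it is zero unless $p$ intertwines $(A,\alpha)$, a condition which depends only on $ApA$.
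So only the base point remains.
Its preimage is the affine space $A/I$, on which the local system is trivial.
This proves the first assertion.
By symmetry, $e_{A'}e_Ae_{A'}\simeq e_{A'}$ up to a shift, and the second assertion follows.
\end{proof}

Let $I^+\subset\GL_n(\oo)$ be the group of matrices that are upper unitriangular modulo $t$.
Put
\begin{align*}
H=d^{-1}(I^+\cap P)\,d.
\end{align*}
Then $(H,\psi)$ is an open pair in $P$.
The following theorem is proved in \cite[\S7]{Be}, where only the action of $P$ is used.

\begin{thm}[Beraldo]\label{thm:Be}
For a $P$-category $\Cc$, the functor $e_H:\Cc^{U,\psi}\to\Cc^{H,\psi}$ is an equivalence.
\end{thm}

\section{Kirillov functor}\label{sec:Kir}
\subsection{The open coadjoint orbit}
Let $\underline P$ and $\underline U$ be the algebraic groups over $\C$ whose loop groups are $P$ and $U$, and $\p,\mathfrak u$ their Lie algebras.
The trace form identifies $\p^*$ with the space of $n\times n$ matrices modulo those supported in the last column.
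We write $p\cdot\xi=p\xi p^{-1}$ for the coadjoint action.
Let $R_\xi$ be the matrix with rows $\mathbf e_n\xi^{n-1},\ldots,\mathbf e_n\xi,\mathbf e_n$, and put
\begin{align*}
\Delta(\xi)=\det R_\xi,\qquad f=E_{2,1}+\cdots+E_{n,n-1}.
\end{align*}
The polynomial $\Delta$ does not depend on the last column, and is homogeneous of degree $n(n-1)/2$.
It satisfies
\begin{align}
\Delta(p\cdot\xi)=\det(p)^{-1}\Delta(\xi),\qquad \Delta(f)=1.\label{eq:Delta}
\end{align}

It is well known (cf. \cite{Rais}) that $p\mapsto p\cdot f$ is an isomorphism
\begin{align}
\underline P\xrightarrow{\ \sim\ }\{\xi\in\p^*\mid\Delta(\xi)\neq0\}.\label{eq:orbit}
\end{align}
Indeed, if $\Delta(\xi)\ne0$, exactly one choice of the last column makes $\xi$ nilpotent, and then $R_\xi$ is the only element of $\underline P$ that conjugates $\xi$ to $f$.
Under \eqref{eq:orbit}, $\underline U$ corresponds to $f+\mathfrak u^\perp$, since $\underline U\cdot f$ is a closed subset of this affine space of the same dimension.

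For $r\ge1$, put
\begin{align*}
L_r=d^{-2r}P(2r)d^{2r},\quad A_r=d^{-2r}P(r)d^{2r},\quad N_r=d^{-2r}\underline P(\oo)d^{2r}.
\end{align*}
The groups $L_r\subset A_r$ are normal in $N_r$, and $A_r/L_r$ is a vector group.
Write $H=1+\mathfrak h$, $A_r=1+\mathfrak a_r$ and $L_r=1+\mathfrak l_r$, with lattices $\mathfrak h,\mathfrak a_r,\mathfrak l_r$ in $\p(K)$.
We pair $\p^*(K)$ with $\p(K)$ by $\langle\xi,X\rangle=\res\tr(\xi X)$, so that $\psi(1+X)=\langle f,X\rangle$.

The map
\begin{align*}
\iota_m:\xi\longmapsto d^{-m}\cdot(t^{-m}\xi)
\end{align*}
fixes $f$ and preserves $\Delta$.
We have $\mathfrak l_r^\perp=\iota_{2r}(\p^*(\oo))$ and $\mathfrak a_r^\perp=\iota_{2r}(t^r\p^*(\oo))$.
Hence $\ord\Delta\ge0$ on $\mathfrak l_r^\perp$, and the condition $\ord\Delta=0$ defines an open subset
\begin{align*}
\Omega_r\subset\mathfrak l_r^\perp/\mathfrak a_r^\perp=(A_r/L_r)^*.
\end{align*}
It contains $\psi$.
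By \eqref{eq:orbit} over $\oo/t^r\oo$, the group $N_r/A_r$ acts simply transitively on $\Omega_r$.

\begin{lem}\label{lem:int}
Let $p$ be a point of $P$.
\begin{enumerate}[i)]
\item Let $A$ be $H$ or $A_r$.
If $p$ intertwines $(A,\psi)$, then $p\in A$.
\item Let $\xi$ be a point of $(A_r/L_r)^*$.
If $(H,\psi)$ agrees with $p(A_r,\xi)p^{-1}$, then $\deg p\ge0$, and $\deg p=0$ only if $\xi\in\Omega_r$.
\item $\psi$ is nontrivial on $H\cap pU_ip^{-1}$ for each $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathfrak a$ be a lattice in $\p(K)$, and $\mathfrak b$ a lattice or a $K$-subspace.
Two elements $\xi,\eta\in\p^*(K)$ coincide on $\mathfrak a\cap\mathfrak b$ if and only if $\xi+\mathfrak a^\perp$ meets $\eta+\mathfrak b^\perp$.
By \eqref{eq:orbit} over $\oo$,
\begin{align*}
f+\mathfrak a_r^\perp&=\iota_{2r}(f+t^r\p^*(\oo))=A_r\cdot f,\\
f+\mathfrak h^\perp&=\iota_1(f+\mathfrak u^\perp+t\p^*(\oo))=H\cdot f.
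\end{align*}
i) The sets $pA\cdot f$ and $A\cdot f$ meet, and $f$ has trivial stabilizer.\\
ii) Some representative $\xi'\in\mathfrak l_r^\perp$ of $\xi$ satisfies $p\cdot\xi'\in H\cdot f$.
By \eqref{eq:Delta}, $\deg p=\ord\Delta(\xi')$.\\
iii) Otherwise, $p\cdot\xi\in H\cdot f$ for some $\xi$ that annihilates the Lie algebra of $U_i$.
Such a $\xi$ preserves the span of $\mathbf e_{i+1},\ldots,\mathbf e_n$.
So $\Delta(\xi)=0$, which contradicts \eqref{eq:Delta}.
\end{proof}

\noindent
By i), Lemma \ref{lem:exch} applies to the pairs $(H,\psi)$ and $(A_r,\psi)$.

\subsection{Construction}
By Lemma \ref{lem:int} i) and (e), every object of $e_HD(P)e_H$ is supported on $H$.
Hence $e_HD(P)e_H\simeq\Vect$, and convolution is a pairing
\begin{align}
e_HD(P)\otimes D(P)e_H\longrightarrow\Vect.\label{eq:pairing}
\end{align}
Identify $P/H$ with $H\bs P$ by inversion.
By base change, \eqref{eq:pairing} sends $x\otimes y$ to the de Rham cohomology of $x\otimes y$ on $H\bs P$, up to a shift on each component.
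This is the Verdier pairing between oppositely twisted $D$-modules, so it is perfect.

By Theorem \ref{thm:Be}, applied to $\Cc$ and to $D(P)$, we may therefore write
\begin{align}
\Kir(\Cc)=\Fun(e_HD(P),\Cc^{H,\psi})\simeq D(P)e_H\otimes\Cc^{H,\psi}.\label{eq:Kir}
\end{align}
The Kirillov functor is given by $\Phi(c)(x)=x*c$.
We view $\Kir(\Cc)$ as the category of $\Cc^{H,\psi}$-valued twisted $D$-modules on $H\bs P$.
Then the fibre of $\Phi(c)$ at $p$ is $e_H(pc)$, up to a shift.
In particular,
\begin{align}
g\,\Cc_{\ge k}=\Cc_{\ge k-\deg g},\qquad g\,\Cc_{\le k}=\Cc_{\le k-\deg g}\qquad(g\in P).\label{eq:shift}
\end{align}
The same holds for a family $g:S\to P$ of constant degree, with $D(S)\otimes\Cc$ in place of $\Cc$.

\begin{prop}\label{prop:section}
Let $\Cc$ be a $P$-category.
\begin{enumerate}[i)]
\item $\Phi$ induces an equivalence on $(H,\psi)$-invariants.
\item $\Phi$ has a $P$-equivariant right inverse.
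\item If $\Cc\simeq\Kir(\Cc)$ as $P$-categories, then $\Phi$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\Kir(\Cc)^{H,\psi}=\Fun(e_HD(P)e_H,\Cc^{H,\psi})=\Cc^{H,\psi}$, which gives i).
Let $\Psi:D(P)e_H\otimes\Cc^{H,\psi}\to\Cc$ be the action.
Then $\Phi\circ\Psi$ is the equivalence \eqref{eq:Kir}, which gives ii).
For a $P$-category of the form $D(P)e_H\otimes\mathcal W$, the functor $\Psi$ is an equivalence.
This gives iii).
\end{proof}

\subsection{Conservativity}
The next proposition completes the proof of Theorem \ref{thm:GK} i).

\begin{prop}\label{prop:cons}
If $\Cc$ is cuspidal, then $\Phi$ is conservative.
\end{prop}

\noindent
We deduce it from the following lemma.

\begin{lem}\label{lem:step}
If $\Nc$ is a nonzero $P$-category with $\Nc^V=0$, then $\Nc^{V,\psi}\ne0$.
\end{lem}
\begin{proof}
Put $\Lambda_j=t^{-j}\oo^{n-1}\subset V$.
By (a), there is a nonzero $c\in\Nc^{P(m)}$ for some $m\ge1$.
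Since $\Nc^V=0$, there is a largest $j$ such that $c$ is $\Lambda_j$-invariant.
After translating $c$ by a scalar matrix of $G'$, we may assume that this $j$ is $0$.

For $j\ge m$, let $S_j\subset G'\cap G(m)$ be the subgroup of matrices whose $(n-1)$-th row is congruent to $\mathbf e_{n-1}$ modulo $t^j$.
Put $M_j=S_j\Lambda_j$.
Then $(M_j,\psi)$ is an open pair, and $\psi$ is trivial on $S_j$.

The vector group $\Lambda_m/\Lambda_0$ acts on $\Nc^{S_m\Lambda_0}$.
This category contains $c$, which is not $\Lambda_1$-invariant.
By (d), $c$ has a nonzero component at a point $\xi$ that is nontrivial on $\Lambda_1$.
Such a $\xi$ is a primitive row vector modulo $t^m$, so it is conjugate to $\psi$ under $\GL_{n-1}(\oo)$.
Thus $\Nc^{M_m,\psi}$ is nonzero after an extension of scalars, and hence is nonzero.

Lemma \ref{lem:exch} applies to $(M_j,\psi)$ and $(M_{j+1},\psi)$.
Indeed, an element of $S_j\smallsetminus S_{j+1}$ normalizes $\Lambda_{j+1}$ and changes $\psi$ on it.
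An element $v\in\Lambda_{j+1}\smallsetminus\Lambda_j$ normalizes $M_j$, and
\begin{align*}
\psi(vgv^{-1})=\res\,(g^{-1}v-v)_{n-1}
\end{align*}
is nonzero for some $g\in S_j$.

So we can choose nonzero objects $c_j\in\Nc^{M_j,\psi}$, $j\ge m$, with $c_j\simeq e_{M_j}c_{j+1}=e_{S_j}c_{j+1}$.
Let $c_\infty$ be the colimit along the counits $c_j\to c_{j+1}$.
It is $(\Lambda_j,\psi)$-equivariant for all $j$, and so lies in $\Nc^{V,\psi}$.
Since $S_j\subset M_m$, the functor $e_{M_m}$ sends each of these counits to an isomorphism.
Therefore $e_{M_m}c_\infty\simeq c_m\neq0$.
\end{proof}

\begin{proof}[Proof of Prop. \ref{prop:cons}]
Let $\Nc_n$ be the kernel of $\Phi$, which is a $P$-category, and suppose that $\Nc_n\neq0$.
For $2\le i\le n$, let $V_i\subset U$ be the subgroup of matrices that differ from $1$ only in the $i$-th column.
Put $\Nc_{i-1}=\Nc_i^{V_i,\psi}$.
The mirabolic subgroup of $\GL_i(K)$ acts on $\Nc_i$, and $\Nc_i^{V_i}\subset\Cc^{U_{i-1}}=0$.
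Applying Lemma \ref{lem:step} for $i=n,\ldots,2$, we find that $\Nc_1=\Nc_n^{U,\psi}$ is nonzero.
By Theorem \ref{thm:Be}, $\Nc_n^{H,\psi}\ne0$.
This contradicts Prop. \ref{prop:section} i).
\end{proof}

\section{Degree filtration}\label{sec:deg}
\subsection{Semiorthogonality}
By \eqref{eq:shift}, it is enough to prove ii) and iii) of Theorem \ref{thm:GK} for $k=0$.
We treat $L_r$-invariant objects first, and then move them in projective families.

By (d), $\Cc^{L_r}$ is a module over $D((A_r/L_r)^*)$.
Let $\Cc_r^\circ\subset\Cc^{L_r}$ be the full subcategory of objects whose components outside $\Omega_r$ are zero.
The inclusion has a left adjoint $\ep$, given by restriction to $\Omega_r$ followed by $*$-extension.
This $\ep$ is a convolution, so it commutes with $P$-equivariant functors.

\begin{lem}\label{lem:open}
For a $P$-category $\Cc$, the functor $\Phi:\Cc_r^\circ\to\Kir(\Cc)_r^\circ$ is an equivalence.
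\end{lem}
\begin{proof}
By Prop. \ref{prop:section} i) and Lemma \ref{lem:exch}, $\Phi$ is an equivalence on $(A_r,\psi)$-invariants.
So it suffices to recover $\Cc_r^\circ$ from $\Cc^{A_r,\psi}$, functorially in $\Cc$.

Consider the category of $\Cc^{A_r,\psi}$-valued $\psi$-twisted $D$-modules on $A_r\bs N_r$.
There are functors between $\Cc_r^\circ$ and this category, given by
\begin{align*}
c\longmapsto\bigl(g\mapsto e_{A_r}(gc)\bigr),\qquad \varphi\longmapsto\int_{A_r\bs N_r}g^{-1}\varphi(g),
\end{align*}
where the integral is the $*$-direct image to a point.
One composite is convolution with $\int g^{-1}e_{A_r}g$.
The Fourier transform of this kernel is the direct image of $\w$ under $A_r\bs N_r\simeq\Omega_r\subset(A_r/L_r)^*$, so the composite is $\ep$ up to a shift.
The other composite has kernel $e_{A_r}gg'^{-1}e_{A_r}$, which is zero off the diagonal of $(A_r\bs N_r)^2$ and is the identity on it.
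Hence the two functors are inverse to each other up to a shift.
\end{proof}

\begin{lem}\label{lem:basic}
Let $\Cc$ be a $P$-category for which $\Phi$ is conservative, and $c\in\Cc^{L_r}$.
Then $c\in\Cc_{\ge0}$, and
\begin{align}
\Hom(c,c')\xrightarrow{\ \sim\ }\Hom(\Phi c,\Phi c')\quad\text{for all } c'\in\Cc_{\le0}.\label{eq:ff}
\end{align}
\end{lem}
\begin{proof}
Let $\varphi\in\Kir_l(\Cc)^{L_r}$, and let $\xi$ be a point of $(A_r/L_r)^*$.
Assume that $l<0$, or that $l=0$ and $\xi\notin\Omega_r$.
By Lemma \ref{lem:int} ii) and (e), all fibres of $e_{A_r,\xi}\varphi$ are zero.
By (c) and (d), it follows that
\begin{align*}
\Kir_l(\Cc)^{L_r}=0\quad(l<0),\qquad \Kir_0(\Cc)^{L_r}\subset\Kir(\Cc)_r^\circ.
\end{align*}
The first relation shows that $c\in\Cc_{\ge0}$.

Neither side of \eqref{eq:ff} changes when we replace $c'$ by $e_{L_r}c'$, which again lies in $\Cc_{\le0}$.
So we may assume that $c'\in\Cc^{L_r}$.
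By the two relations, $\Phi c'\in\Kir(\Cc)_r^\circ$.
Thus $\Phi$ sends $c'\to\ep c'$ to an isomorphism, and $c'\in\Cc_r^\circ$ by conservativity.
Now neither side changes when we replace $c$ by $\ep c$, and Lemma \ref{lem:open} applies.
\end{proof}

From now on, let $\Cc$ be cuspidal.
Put $\Gamma_r=N_r\cap G'$.
This is a conjugate of $\GL_{n-1}(\oo)$, so $G'/\Gamma_r$ is an affine Grassmannian.
Let $Y\subset G'/\Gamma_r$ be an irreducible projective subvariety on which $\deg\le0$, and $\pi$ the map from $Y$ to a point.

Cover $Y$ by finitely many affine open subsets $S$ that admit lifts $g:S\to G'$.
The subcategory $g(D(S)\otimes\Cc^{L_r})$ of $D(S)\otimes\Cc$ does not depend on the lift, because $\Gamma_r$ normalizes $L_r$.
Let $\Tc_Y\subset D(Y)\otimes\Cc$ consist of the objects that lie in this subcategory over each $S$.
The local right adjoints $ge_{L_r}g^{-1}$ commute with restriction to open subsets.
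They therefore glue to a right adjoint $e_Y$ of the inclusion of $\Tc_Y$.

Let $\Ac\subset\Cc$ be the subcategory generated under colimits by the objects $\pi_*\Fc$, for all $r$, all $Y$, and all $\Fc\in\Tc_Y$.

\begin{lem}\label{lem:A1}
Every $c\in\Ac$ lies in $\Cc_{\ge0}$ and satisfies \eqref{eq:ff}.
\end{lem}
\begin{proof}
Both properties pass to colimits, so let $c=\pi_*\Fc$.
For affine $S$, the category $D(S)\otimes\Cc$ is that of modules in $\Cc$ over a DG algebra.
Hence its Kirillov functor $\id\otimes\Phi$ is conservative, and Lemma \ref{lem:basic} applies to the $L_r$-invariant object $g^{-1}(\Fc|_S)$.
Since $\deg g\le0$, we get $\Fc|_S\in(D(S)\otimes\Cc)_{\ge0}$ from \eqref{eq:shift}.
Therefore $c\in\Cc_{\ge0}$.

Let $c'\in\Cc_{\le0}$.
As $Y$ is projective,
\begin{align}
\Hom(\pi_*\Fc,c')=\Hom(\Fc,\w_Y\boxtimes c').\label{eq:proper}
\end{align}
By Zariski descent, the right side is a finite limit of complexes
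\begin{align*}
\Hom\bigl(g^{-1}(\Fc|_S),\,g^{-1}\cdot c'\bigr),
\end{align*}
where $S$ runs over the intersections of the members of the cover.
The same description holds after applying $\Phi$.
By \eqref{eq:shift}, $g^{-1}\cdot c'\in(D(S)\otimes\Cc)_{\le0}$.
So $\Phi$ is an isomorphism on each term, by Lemma \ref{lem:basic}.
\end{proof}

\begin{lem}\label{lem:A2}
If $\Hom(\Ac,c)=0$, then $c\in\Cc_{\le-1}$.
\end{lem}
\begin{proof}
Suppose that $c\notin\Cc_{\le-1}$.
By (c), $e_H(pc)\ne0$ for a point $p$ with $\deg p\ge0$.
Write $p=vg_1$ with $v\in V$ and $g_1\in G'$.
Since $A_r\supset t^{-r}\oo^{n-1}$, we can fix $r$ so that $A_r$ contains $H\cap V$ and all conjugates of $v$ under $H\cap G'$.

By Lemma \ref{lem:exch}, $e_{A_r}e_H(pc)\neq0$.
This object is a twisted integral of the family $h\mapsto e_{A_r}(hpc)$ over $(A_r\cap H)\bs H$.
By (c), $e_{A_r}(hpc)\ne0$ for some point $h$ of $H$.
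Write $h=v'g_2$ with $v'\in H\cap V$ and $g_2\in H\cap G'$.
Then
\begin{align*}
hp=v'(g_2vg_2^{-1})\,g_2g_1\in A_r\,g_2g_1.
\end{align*}
So the point $g=(g_2g_1)^{-1}$ of $G'$ satisfies $\deg g\le0$ and $e_{A_r}(g^{-1}c)\neq0$.
A fortiori, $e_{L_r}(g^{-1}c)\ne0$.

Choose $Y$ containing the image of $g$, and put $\Fc=e_Y(\w_Y\boxtimes c)$.
The fibre of $\Fc$ at $g$ is nonzero.
As in \eqref{eq:proper}, we obtain $\Hom(\pi_*\Fc,c)=\Hom(\Fc,\Fc)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GK}]
Part i) is Prop. \ref{prop:section} ii) together with Prop. \ref{prop:cons}.

Each $\Tc_Y$ is presentable, so $\Ac$ is generated by a set of objects.
Hence each $c\in\Cc$ lies in a triangle $c'\to c\to c''$ with $c'\in\Ac$ and $\Hom(\Ac,c'')=0$.
Lemmas \ref{lem:A1} and \ref{lem:A2} now give ii).

If $c\in\Cc_{\ge0}$, then $c''\in\Cc_{\ge0}\cap\Cc_{\le-1}$, and $c''=0$ by i).
Thus $\Cc_{\ge0}=\Ac$, and iii) follows from Lemma \ref{lem:A1}.
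The last assertions follow from iii) and the existence of the right inverse.
\end{proof}

\subsection{Non-splitting}
The action of $G$ enters through the following observation.

\begin{lem}\label{lem:summand}
Let $\Ga$ act strongly on $\Cc$, and let $\Cc=\Cc_1\oplus\Cc_2$ be an orthogonal decomposition of the underlying category.
Then every element of $\Ga$ preserves $\Cc_1$.
\end{lem}
\begin{proof}
Let $s$ be the identity map of $\A^1=\Ga$.
The functor $c\mapsto\w\boxtimes c$ from $\Cc$ to $D(\A^1)\otimes\Cc$ is fully faithful, and hence so is $c\mapsto s\cdot c$.
For $c\in\Cc_1$, write $s\cdot c=z_1\oplus z_2$ with $z_i\in D(\A^1)\otimes\Cc_i$.
By full faithfulness, $z_2\simeq s\cdot c_2$ for a direct summand $c_2$ of $c$.
The fibre of $z_2$ at $0$ is then $c_2$.
This fibre is also the component of $c$ in $\Cc_2$, which is zero.
Hence $z_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:never}]
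We claim that $\Cc$ is not the orthogonal sum of $\Cc_{\ge k}$ and $\Cc_{\le k-1}$.
Suppose that it is.
The root lines generate $\SL_n(K)$, so this group preserves $\Cc_{\ge k}$ by Lemma \ref{lem:summand}.
The scalar matrix $t$ acts by a $P$-equivariant autoequivalence, so it preserves $\Cc_{\ge k}$ too.
Hence so does
\begin{align*}
\diag(t^n,1,\ldots,1)=t\cdot\diag(t^{n-1},t^{-1},\ldots,t^{-1})\in P.
\end{align*}
By \eqref{eq:shift}, $\Cc_{\ge k-n}\subset\Cc_{\ge k}$.
But $\Kir_{k-1}(\Cc)\neq0$, and $\Phi$ is essentially surjective by Prop. \ref{prop:section} ii).
This contradiction proves the claim.

If $\Phi$ were fully faithful, it would be an equivalence, and $\Cc$ would be such an orthogonal sum.
With Prop. \ref{prop:section} iii), this gives the first assertion.
The second follows from the claim and Theorem \ref{thm:GK}.
\end{proof}

\section{Borel subgroup}\label{sec:Borel}
The proof of Theorem \ref{thm:Borel} uses two facts.
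Every root line is a degeneration of a family in $B\,G(m)$, however large $m$ is.
And a family of translates that is constant away from the degenerate fibre is constant everywhere.
We begin with the latter.

Let $j:\Gm\to\A^1$ be the inclusion.
Let $\delta$ be the delta module at $0$, shifted so that there is a triangle
\begin{align}
\delta\longrightarrow j_!\w\longrightarrow\w.\label{eq:tri}
\end{align}
These three objects are compact, and $\Hom(j_!\w,\delta)=\Hom(\w,j_!\w)=0$.
For any category $\mathcal M$, it follows that
\begin{align}
\Hom(j_!\w\boxtimes y,\delta\boxtimes y')=0\qquad(y,y'\in\mathcal M).\label{eq:orth}
\end{align}
We call an object of the form $\w\boxtimes y$ \emph{constant}.

\begin{lem}\label{lem:curve}
Let $\Ec\in D(\A^1)\otimes\mathcal M$.
Assume that $\Ec|_{\Gm}$ is constant, and that
\begin{align}
\Hom(\Ec\otimes j_!\w,\delta\boxtimes y)=0\quad\text{for all } y\in\mathcal M.\label{eq:ULA}
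\end{align}
Then $\Ec$ is constant.
\end{lem}
\begin{proof}
Let $R=\Hom(\w,-)\otimes\id$ be the right adjoint of the fully faithful functor $y\mapsto\w\boxtimes y$.
Let $Q$ be the cone of the counit $\w\boxtimes R\Ec\to\Ec$.
Then $RQ=0$, and we must show that $Q=0$.

The object $\Ec$ is an extension of objects $j_*\w\boxtimes y$ and $\delta\boxtimes y'$.
By \eqref{eq:tri}, it is built by finitely many cones and shifts from objects of the forms $\w\boxtimes y$ and $j_!\w\boxtimes y$.
The exact functor $\Ec\mapsto Q$ kills the former and fixes the latter.
So $\Hom(Q,\delta\boxtimes y)=0$ for all $y$, by \eqref{eq:orth}.
By \eqref{eq:orth} and \eqref{eq:ULA}, we also have $\Hom(Q\otimes j_!\w,\delta\boxtimes y)=0$.
Now \eqref{eq:tri} gives $\Hom(Q\otimes\delta,\delta\boxtimes y)=0$ for all $y$.
Since $Q\otimes\delta$ is itself of the form $\delta\boxtimes y$, it is zero.

Thus $Q=j_*Q'$ with $Q'=Q|_{\Gm}$.
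For every $y$,
\begin{align*}
\Hom(\w_{\Gm}\boxtimes y,Q')=\Hom(y,RQ)=0.
\end{align*}
But $Q'$ is the cone of a map between two constant objects.
Hence $\Hom(Q',Q')=0$, and $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Borel}]
i) Root lines above the diagonal lie in $B$, so let $x(s)=1+syE_{ji}$ with $i<j$ and $y\ne0$.
Let $c\in\Cc$ be compact.
By (a), a compact object is a retract of a $G(m)$-invariant one for some $m$, and so is itself $G(m)$-invariant.
Choose $m$ such that $c$ and $Fc$ are both $G(m)$-invariant.

Choose $z\in K$ with $\ord z\le-m$ and $\ord(yz)<0$.
In the copy of $\SL_2(K)$ on the indices $i,j$, consider the family over $\A^2$
\begin{align*}
g(s,\lambda)=\begin{bmatrix}1&\\ sy&1\end{bmatrix}\begin{bmatrix}1&\lambda z\\ &1\end{bmatrix},
\end{align*}
and put
\begin{align*}
\Ec=g^{-1}F(g\cdot c)\in D(\A^2)\otimes\Cc'.
\end{align*}
Over $\Gm^2$, the Laurent series $u=1+s\lambda yz$ has invertible leading coefficient, and
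\begin{align*}
g=\begin{bmatrix}u^{-1}&\lambda z\\ &u\end{bmatrix}\begin{bmatrix}1&\\ syu^{-1}&1\end{bmatrix}.
\end{align*}
The first factor is a family in $B$.
The second is a family in $G(m)$, since $\ord(syu^{-1})=-\ord z\ge m$.
Therefore
\begin{align}
\Ec|_{\Gm^2}\simeq\w\boxtimes Fc.\label{eq:generic}
\end{align}

Take either $s$ or $\lambda$ as the coordinate of $\A^1$ in Lemma \ref{lem:curve}.
Let the other one run over $T=\Gm$ or $T=\A^1$, and put $\mathcal M=D(T)\otimes\Cc'$.
We check \eqref{eq:ULA}.
Since $\Cc$ is compactly generated and $F$ preserves compact objects, the right adjoint $F^R$ commutes with colimits.
So the $D(\A^1)$-linear functor $\Theta=g^{-1}Fg$ has the $D(\A^1)$-linear right adjoint $\Theta^R=g^{-1}F^Rg$.
For $y'\in\mathcal M$,
\begin{align*}
\Hom(\Ec\otimes j_!\w,\delta\boxtimes y')=\Hom\bigl(j_!\w\boxtimes\w_T\boxtimes c,\ \Theta^R(\delta\boxtimes y')\bigr).
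\end{align*}
This is zero by \eqref{eq:orth}, because $\Theta^R(\delta\boxtimes y')$ is supported at $0$.

We now use Lemma \ref{lem:curve} twice.
Applied to $\lambda$, with $s\in\Gm$, it extends the constancy \eqref{eq:generic} to the locus $s\ne0$.
Applied to $s$, with $\lambda\in\A^1$, it then shows that $\Ec$ is constant on $\A^2$.
Setting $\lambda=0$, we see that $x^{-1}F(x\cdot c)$ is constant.

The constant objects form a full subcategory of $D(\A^1)\otimes\Cc'$ that is closed under colimits and equivalent to $\Cc'$.
So the functor $c\mapsto x^{-1}F(x\cdot c)$ has the form $\w\boxtimes F_1$ on all of $\Cc$.
Its fibre at $0$ is $F$, so $F_1\simeq F$.
This is the first assertion.
The second follows, since $B$ and the root lines generate $\GL_n(K)$.

ii) Let $F$ be the quotient functor by the given subcategory.
Its right adjoint commutes with colimits, since the subcategory is generated by compact objects.
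Let $c$ be one of these generators, and put $\Ec=F(g\cdot c)$ with $g$ as above.
Then $\Ec|_{\Gm^2}=0$, and \eqref{eq:ULA} holds by the same computation with $\Theta=Fg$.
So $\Ec=0$ by Lemma \ref{lem:curve}.
Thus every root line preserves the subcategory.
\end{proof}

\section{Simple cuspidal categories}\label{sec:simple}
Let $a\in\C^\times$, and put
\begin{align*}
\varpi=E_{1,2}+\cdots+E_{n-1,n}+a^{-1}tE_{n,1}.
\end{align*}
Then $\varpi^n=a^{-1}t$, and $\varpi$ normalizes $I^+$.
Define a homomorphism $\theta_a:I^+\to\Ga$ by
\begin{align*}
\theta_a(h)=\tr\bigl(\varpi^{-1}(h-1)\bigr)\big|_{t=0}=\bigl(h_{1,2}+\cdots+h_{n-1,n}+at^{-1}h_{n,1}\bigr)\big|_{t=0}.
\end{align*}
It is trivial on scalar matrices, and invariant under conjugation by $\varpi$.

Let $\bar G$ be the loop group of $\PGL_n$, and $J\subset\bar G$ the subgroup generated by the images of $I^+$ and $\varpi$.
We extend $\theta_a$ to $J$ by $\theta_a(\varpi)=0$.
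The element $\varpi$ has order $n$ in $\bar G$, and permutes its $n$ components cyclically.
So $X=\bar G/J$ is a connected ind-scheme of ind-finite type.
Let $\Cc_a$ be the category of $\theta_a$-twisted $D$-modules on $X$.
It is a compactly generated $G$-category.
The delta module $\delta_a$ at the base point is $(I^+,\theta_a)$-equivariant.

Put $H_0=I^+\cap P$.
The pair $(H_0,\theta_a)$ does not depend on $a$, and equals $d(H,\psi)d^{-1}$.
We regard $P$ as a subgroup of $\bar G$.
The multiplicative group of the field $K[\varpi]$ acts simply transitively on the nonzero row vectors, and its image lies in $J$.
An element of $K^\times\varpi^{\Z}I^+$ that fixes $\mathbf e_n$ lies in $I^+$.
Hence, on points,
\begin{align}
\bar G=PJ,\qquad P\cap J=H_0.\label{eq:PJ}
\end{align}

\begin{prop}\label{prop:Ca}
The category $\Cc_a$ is cuspidal, and $\Cc_a^{H_0,\theta_a}=\Vect\cdot\delta_a$.
In particular, $\Whit(\Cc_a)\simeq\Vect$.
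\end{prop}
\begin{proof}
By \eqref{eq:PJ}, every point of $X$ has the form $pJ$ with $p\in P$, and its stabilizer in $P$ is $pH_0p^{-1}$.
By Lemma \ref{lem:int} iii) and (e), all fibres of a $U_i$-invariant object are zero.
By Lemma \ref{lem:int} i) and (e), all fibres of an $(H_0,\theta_a)$-equivariant object away from the base point are zero.
The assertions follow from (c) and Theorem \ref{thm:Be}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $F:\Cc_a\to\Cc_b$ be a $P$-equivariant equivalence.
The map $B\to\bar G$ factors through $P$, so Theorem \ref{thm:Borel} i) applies to $F$.
Take the root line $x(s)=1+stE_{n,1}$, which lies in $I^+$.
The object $\delta_a$ is equivariant for $x$ against $s\mapsto as$, and hence so is $F\delta_a$.
On the other hand, $F\delta_a\in\Vect\cdot\delta_b$ by Prop. \ref{prop:Ca}, so it is equivariant against $s\mapsto bs$.
Since $F\delta_a\ne0$, we conclude that $a=b$.
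\end{proof}

\begin{rem}\label{rem:curve}
For $\Cc_a$, Theorem \ref{thm:never} can be seen directly.
By \eqref{eq:PJ}, the map $P/H_0\to X$ is bijective on points.
This is enough for functions, but the map is not an isomorphism: its source has infinitely many components, and its target is connected.

By Prop. \ref{prop:Ca}, the fibre of $\Phi(c)$ at $p$ is, up to a shift, the fibre of $c$ at $(dp)^{-1}J$.
The line $s\mapsto(1+sE_{n,n-1})J$ is embedded in $X$, and the twisting is trivial on it.
Since $\mathbf e_n(1+sE_{n,n-1})=\mathbf e_n(1+s\varpi^{-1})$, the line lies in $P^1J$ for $s\ne0$ and in $P^0J$ for $s=0$.
On this line, consider the surjection from $\C[s,s^{-1}]$ onto the delta module at $0$.
Its $*$-direct image is a nonzero morphism of $\Cc_a$.
The functor $\Phi$ sends its source and target to different components of $\Kir(\Cc_a)$, and therefore sends the morphism to zero.
\end{rem}

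\end{document}
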